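\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
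\newcommand{\sU}{\mathcal{U}}
\newcommand{\ol}{\overline}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\lSm}{\mathbf{lSm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\RSC}{\mathbf{RSC}}
\newcommand{\CI}{\mathbf{CI}}
\newcommand{\Shv}{\mathbf{Shv}^{\mathrm{ltr}}}
\newcommand{\lDM}{\mathbf{logDM}^{\mathrm{eff}}}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\dNis}{\mathrm{dNis}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\set}{\mathrm{s\acute{e}t}}
\newcommand{\dvet}{\mathrm{d\acute{e}t}}
\newcommand{\lget}{\mathrm{l\acute{e}t}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\Zltr}{\Z_{\mathrm{ltr}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
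\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\medbreak\noindent{\bf Step #1:}\;}

\title[\'Etale cohomology of reciprocity sheaves]{\'Etale cohomology of reciprocity sheaves and logarithmic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saito proved that the Nisnevich cohomology of a reciprocity sheaf over a perfect field is representable in logarithmic motives. We prove the same for \'etale cohomology, with integral coefficients and in every characteristic. More generally, the log \'etale localization of any effective logarithmic motive is computed on smooth schemes by \'etale sheafification. This gives a homotopy $t$-structure on integral log \'etale motives, and shows that \'etale reciprocity sheaves form an abelian category. Saito's strict invariance theorem fails in the log \'etale topology in characteristic $p>0$. We show that it holds once $p$-th roots of the log structure are admitted as coverings.
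\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $k$ is a perfect field of exponential characteristic $p$. Our aim is to carry the link between reciprocity sheaves and logarithmic motives from the Nisnevich to the \'etale topology, with integral coefficients.

The category $\RSC_\Nis$ of \emph{reciprocity sheaves} of Kahn--Saito--Yamazaki \cite{ksy} contains the $\A^1$-invariant Nisnevich sheaves with transfers, and also the smooth commutative group schemes and the de Rham--Witt sheaves. The category $\lDM$ of \emph{logarithmic motives} of Binda--Park--\O stv\ae r \cite{bpo} is built from the category $\Shv_\dNis$ of dividing Nisnevich sheaves with log transfers by contracting $\bcube=(\P^1,\infty)$. A sheaf is \emph{strictly $\bcube$-invariant} if all its cohomology presheaves are $\bcube$-invariant. The two theories are related as follows.

\begin{thm}[Saito \cite{saito}]\label{saito}
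There is an exact and fully faithful functor $\Log:\RSC_\Nis\to\Shv_\dNis$, $F\mapsto F^{\log}$, such that $F^{\log}$ extends $F$ and is strictly $\bcube$-invariant. In particular, for $X$ smooth over $k$,
\[H^i_\Nis(X,F)\simeq\Hom_{\lDM}(M(X),F^{\log}[i]).\]
\end{thm}

Koizumi--Miyazaki--Saito \cite{kms} refined this theorem so as to keep track of ramification filtrations, still in the Nisnevich topology. For the \'etale topology and the category $\lDM_\lget$ of log \'etale motives, the general results known to us avoid $p$-torsion. Rational coefficients were treated by Binda--Merici--Saito \cite[\S2]{bms}. Torsion reciprocity sheaves of order prime to $p$ are $\A^1$-invariant \cite{bcks}, so their \'etale sheafifications are locally constant, and these are covered by \cite[\S8.5]{bpo}. Chen \cite{chen} proved rigidity for log \'etale motives with torsion coefficients prime to $p$, and showed that dividing \'etale and log \'etale motives agree.

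The $p$-torsion part, where unipotent groups and wild ramification occur in characteristic $p$, behaves differently. The introduction of \cite{bms} records that it was not even known whether the category $\RSC_\et\subset\RSC_\Nis$ of \'etale reciprocity sheaves is closed under quotients.

It turns out that the literal log \'etale analogue of Theorem \ref{saito} is false. We repair it by means of the \emph{root topology}, denoted $\rt$. It is generated by the log \'etale coverings and by the log smooth coverings $uy^n=m$, where $m$ is a section of the log structure, $u$ is a unit and $n\geq1$ is arbitrary. On schemes with trivial log structure it is the \'etale topology. Our main result reads as follows.

\begin{thm}\label{main}
Let $F\in\RSC_\Nis$, and let $F_\et$ be its \'etale sheafification.
\begin{enumerate}
\item For $X$ smooth over $k$ and all $i$, there is a natural isomorphism
\[H^i_\et(X,F_\et)\simeq\Hom_{\lDM_\lget}(M(X),LF^{\log}[i]),\]
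where $L:\lDM\to\lDM_\lget$ is the localization functor.
\item The Nisnevich sheaves associated to $H^i_\et(-,F_\et)$, $i\geq0$, are reciprocity sheaves. The category $\RSC_\et$ is abelian and closed under quotients in \'etale sheaves with transfers.
\item $\Log$ induces an exact and fully faithful functor $\RSC_\et\to\Shv_\rt$, whose values are strictly $\bcube$-invariant for the root topology.
\item If $F\in\RSC_\et$, then $F^{\log}$ is strictly $\bcube$-invariant for the log \'etale topology provided that $p=1$ or $F$ is torsion. This fails for an ordinary elliptic curve over an algebraically closed field of characteristic $p>1$.
\end{enumerate}
\end{thm}

The representability does not require reciprocity, nor any boundedness. Let $\CI\subset\Shv_\dNis$ be the category of all strictly $\bcube$-invariant sheaves. By Binda--Merici \cite{bm}, it is the heart of a $t$-structure on $\lDM$. Let $\CI_\et\subset\CI$ consist of the objects whose restriction to smooth schemes is an \'etale sheaf.

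\begin{thm}[Theorems \ref{strict} and \ref{motives}]\label{general}\leavevmode
\begin{enumerate}
\item The root sheafification of every $F\in\CI$ is strictly $\bcube$-invariant for the root topology.
\item For every $E\in\lDM$ and every $X$ smooth over $k$,
\[H^i_\et(X,E)\simeq\Hom_{\lDM_\lget}(M(X),LE[i]).\]
\item $\lDM_\lget$ has a nondegenerate $t$-structure with heart $\CI_\et$, for which $L$ is $t$-exact.
\end{enumerate}
\end{thm}

No resolution of singularities is used, and nothing is assumed on the cohomological dimension of $k$.

\medbreak
The paper is arranged as follows.

In \S\ref{prelim} we fix notation and state the results that we quote.

In \S\ref{roots} we define the root topology and check that it is compatible with log transfers. We also show that, locally for this topology, sections of a torsion object of $\CI$ have no poles.

In \S\ref{descent} we prove that $\bcube$-invariant cohomology theories satisfy descent for roots of every order. For orders prime to $p$, this is closely related to Chen's comparison theorem \cite{chen}. Our proof adapts the weighted homotopy invariance of Annala--Hoyois--Iwasa \cite{ahi}.

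In \S\ref{symbols} we show that a section of $F\in\CI$ on a relative curve acts on line bundles trivialized along the henselization of the boundary. This is a variant of the local symbols of Rosenlicht--Serre \cite{serre} and of the use of relative Picard groups by Suslin--Voevodsky \cite{sv}. It needs no modulus.

In \S\ref{line} we use these symbols to control the \'etale cohomology of $\P^1$ with $p$-torsion coefficients. This is the key input for Theorem \ref{general}(1), which is proved in \S\ref{invariance}.

In \S\ref{relation} we deduce the rest of Theorem \ref{general} and give the counterexample. In \S\ref{rsc} we prove that reciprocity is an \'etale local condition, and complete the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\begin{enumerate}
\item We follow the conventions of \cite{bpo}. Thus $\lSm$ is the category of separated fs log schemes, with Zariski log structure, which are log smooth and of finite type over $k$. For $\fX\in\lSm$, we write $X$ for the underlying scheme and $\fX^\circ$ for the \emph{interior}, where the log structure $\sM$ is trivial. We put $\ol\sM=\sM/\sO^\times$.

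The objects with $X$ smooth form $\SmlSm$. They are the pairs $(X,D)$ with $D$ a strict normal crossing divisor, and every object of $\lSm$ has a dividing cover by such a pair \cite[Pr.~A.10.2]{bpo}. The category $\Sm$ of smooth schemes is embedded in $\lSm$ by the trivial log structure. Put $\Al=(\A^1,0)$; a subscript names the coordinate. Presheaves are extended to essentially smooth objects by colimits. For a presheaf $F$ on $\lSm$, we write $F_\et$ for the \'etale sheafification of $F|_\Sm$.

\item\label{nbhd} Let $(X,D+Z)\in\SmlSm$, where $Z=\{z=0\}$ is a smooth component of the boundary. Zariski locally on $X$, the divisor $Z$ has a common \'etale neighborhood in $X$ and in $Z\times\A^1$, on which $z$ is the coordinate of $\A^1$ and $D$ is $D|_Z\times\A^1$. See \cite[Lem.~3.2.28]{mv} and \cite[\S2]{kms}.

\item\label{subdiv} If $\fX$ has a chart $P$, any dividing cover of $\fX$ is dominated by the one attached to a subdivision of the cone dual to $P$ \cite[\S A.11]{bpo}. If $\fX\in\SmlSm$ and its boundary components have global equations, any dividing cover is dominated by a tower of blowups along intersections of two boundary components \cite{dp}, \cite{goward}.

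\item\label{transfers} An elementary log correspondence from $\fT$ to $\fX$ is an integral $Z\subset T\times X$, finite and surjective over a component of $T$, with the following property. Its normalization $Z^N$, with the log structure pulled back from $\fT$, maps to $\fX$ as a log scheme.

We write $\set$, $\dvet$, $\lget$ for the strict, dividing and log \'etale topologies. For $\tau=\dNis,\dvet,\lget$, the sheafification $a_\tau$ preserves log transfers, and maps from $\Zltr(\fX)$ in $D(\Shv_\tau)$ compute the $\tau$-cohomology of $\fX$ \cite[Th.~4.5.7, Pr.~4.3.2]{bpo}. For a dividing \'etale sheaf $G$ and $\fX\in\SmlSm$, we have \cite[Th.~5.1.8]{bpo}
\begin{equation}\label{colimdiv}
H^i_\dvet(\fX,G)=\varinjlim_{\fY} H^i_\set(\fY,G),
\end{equation}
where $\fY\in\SmlSm$ runs over the dividing covers of $\fX$. If $F\in\Shv_\dNis$ is a sheaf of $\Q$-vector spaces, it is a dividing \'etale sheaf and $H^i_\dNis(-,F)=H^i_\dvet(-,F)$ \cite[Pr.~2.2]{bms}.

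\item\label{heart} We identify $\lDM$ (resp.\ $\lDM_\lget$) with the category of those $E\in D(\Shv_\dNis)$ (resp.\ $D(\Shv_\lget)$) whose hypercohomology is $\bcube$-invariant. The derived direct image makes $\lDM_\lget$ a full subcategory of $\lDM$, and $L$ is left adjoint to the inclusion.

By \cite[Th.~5.7 and 5.10]{bm}, a complex lies in $\lDM$ if and only if its cohomology sheaves lie in $\CI$. The category $\CI$ is closed in $\Shv_\dNis$ under kernels, cokernels, extensions and filtered colimits. Every $F\in\CI$ satisfies \emph{purity}: for $\fX\in\SmlSm$, restriction to a dense open subscheme is injective on $F(\fX)$. Hence restriction to $\Sm$ is conservative on $\CI$ and on $\lDM$.

\item\label{cdp} Let $p>1$. Let $S$ be strictly local and essentially smooth over $k$, and let $Y\to S$ be projective with closed fiber $Y_s$ of dimension $\leq1$. For a $p$-torsion \'etale sheaf $\sN$ on $Y$ we have $H^i(Y,\sN)=H^i(Y_s,\sN)$, and this group vanishes for $i\geq2$ \cite[XII~5.1, X~5.2]{sga4}. Thus $H^1(Y,-)$ is right exact on $p$-torsion sheaves. Moreover, a map of such sheaves which is surjective at all but finitely many points of $Y_s$ is surjective on $H^1$.

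\item\label{brauer} In the same situation $H^2_\et(Y,\G_m)$ is torsion free. Indeed, a torsion class comes from an Azumaya algebra, by Gabber's theorem \cite{dejong}. This algebra splits on $Y_s$ \cite[Cor.~5.8]{groth}. A splitting module lifts to all thickenings of $Y_s$, since coherent sheaves on $Y_s$ have no $H^2$. By Grothendieck's existence theorem and Artin approximation, the algebra splits on $Y$.

\item\label{modulus} Let $F$ be the restriction to $\Sm$ of an object of $\CI$. Let $\Xb$ be proper, and let $D$ be an effective Cartier divisor with $X=\Xb-|D|\in\Sm$. By purity, the condition that $b\in F(X)$ \emph{has modulus} $(\Xb,D)$ can be tested over function fields $K/k$. There it says that
\[b(\gamma_*\dv f)=0\in F(K)\]
for every connected regular proper $K$-curve $\Cb$, every $\gamma:\Cb\to\Xb$ meeting $X$, and every $f\in K(\Cb)^\times$ with $f\equiv1\bmod\gamma^*D$. If $b$ has some modulus, then it has modulus $(\Xb,ND)$ for any such pair and $N\gg0$. A reciprocity sheaf is a Nisnevich sheaf with transfers all of whose sections have a modulus. See \cite{ksy} and \cite[\S3]{rs}. By \cite[Th.~0.1]{purity}, $\RSC_\Nis$ is closed under subobjects and quotients in Nisnevich sheaves with transfers.
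\end{enumerate}

\section{The root topology}\label{roots}

\begin{defn}
Let $\fX\in\lSm$, $m\in\Gamma(X,\sM)$ and $n\geq1$. The \emph{root cover} $\fX(m,n)\to\fX$ is the base change, along $m:\fX\to\Al$, of the log smooth morphism
\[\Al_y\times\G_{m,u}\to\Al,\qquad(y,u)\mapsto uy^n.\]
An \emph{$\rt$-cover} is a finite family obtained by composing strict \'etale covers, dividing covers and root covers. These define the \emph{root topology} on $\lSm$.
\end{defn}

All $\rt$-covers are log smooth and stable under base change. As they are finite families, $\rt$-cohomology commutes with filtered colimits. On interiors an $\rt$-cover is a smooth surjection, so it has sections \'etale locally. Hence, for a presheaf $F$ on $\lSm$ and $X\in\Sm$,
\begin{equation}\label{onSm}
(a_\rt F)|_\Sm=F_\et,\qquad H^i_\rt(X,a_\rt F)=H^i_\et(X,F_\et).
\end{equation}
A Kummer \'etale cover becomes strict \'etale after enough root covers, so $\rt$ is finer than $\lget$. Conversely, if $n$ is prime to $p$, the locus $u=1$ in $\fX(m,n)$ is a Kummer \'etale cover of $\fX$.

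Suppose that $\fX$ has a chart $P$. Let $\Gamma\subset P^\gp$ be finite and $n\geq1$. We call a morphism of fs log schemes $\fT\to\fX$ \emph{$(\Gamma,n)$-split} if, at every point of $T$, the group $P^\gp$ maps into $n\ol\sM{}^\gp_\fT$ and $\Gamma$ maps into $\ol\sM_\fT\cup-\ol\sM_\fT$.

\begin{lemma}\label{lifting}\leavevmode
\begin{enumerate}
\item For every $(\Gamma,n)$ there is a $(\Gamma,n)$-split $\rt$-cover $\fX'\to\fX$ with $\fX'\in\SmlSm$.
\item For every $\rt$-cover $\fU\to\fX$ there is $(\Gamma,n)$ such that each $(\Gamma,n)$-split $\fT\to\fX$ lifts to $\fU$, strict \'etale locally on $\fT$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the root covers of order $n$ along generators of $P$, subdivide along the hyperplanes $\gamma^\perp$ for $\gamma\in\Gamma$, and resolve.

Assertion (2) is clear for strict \'etale covers and root covers. For dividing covers it follows from \S\ref{prelim}\eqref{subdiv}, since a subdivision is refined by a hyperplane arrangement. Let $\fU_1\to\fX$ be a cover of one of these three kinds. Locally on $\fU_1$, each element of a chart has a multiple which comes from $P^\gp$ up to a unit. Since $\ol\sM_\fT$ is saturated and sharp, a given splitting condition on a lift $\fT\to\fU_1$ is therefore implied by a suitable splitting condition on $\fT\to\fX$. Now (2) follows by induction on the number of covers composed.
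\end{proof}

\begin{lemma}\label{compatible}
Let $\fU\to\fX$ be an $\rt$-cover. The \v Cech complex
\[\cdots\to\Zltr(\fU\times_\fX\fU)\to\Zltr(\fU)\to\Zltr(\fX)\to0\]
is exact after $\rt$-sheafification.
\end{lemma}

\begin{proof}
The complex of sections over $\fT$ is a direct sum, indexed by the elementary log correspondences $Z$ from $\fT$ to $\fX$. The summand of $Z$ is spanned by the correspondences with image $Z$. A lift of $Z^N\to\fX$ to $\fU$ contracts this summand, by inserting the lift as a new first coordinate, as in \cite[Pr.~6.12]{mvw}.

A given cycle involves finitely many $Z$. Each $Z^N$ is strict over $\fT$, so locally a chart of $\fT$ is a chart of $Z^N$. By Lemma \ref{lifting} there is an $\rt$-cover $\fT'\to\fT$ such that each $Z^N\times_\fT\fT'\to\fX$ lifts to $\fU$ strict \'etale locally. As this scheme is finite over $T'$, the lifts exist after a further strict \'etale cover of $\fT'$. The normalized components of the pullback of $Z$ map to $Z^N\times_\fT\fT'$. Hence the cycle becomes a boundary over $\fT'$.
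\end{proof}

This lemma has the usual formal consequences (see \cite[Lect.~6]{mvw}, \cite[\S10.3]{cd} and \cite[\S4]{bpo}). The functor $a_\rt$ preserves log transfers. The category $\Shv_\rt$ of $\rt$-sheaves with log transfers is Grothendieck abelian, and its injective objects are acyclic for $\rt$-cohomology. We get an adjunction
\[\epsilon^*=a_\rt:D^+(\Shv_\dNis)\rightleftarrows D^+(\Shv_\rt):R\epsilon_*,\]
with $\epsilon^*R\epsilon_*=\mathrm{id}$ and $R\Gamma_\dNis(\fX,R\epsilon_*G)=R\Gamma_\rt(\fX,G)$.

\begin{prop}\label{nopoles}
Let $F\in\CI$ with $nF=0$, and let $b\in F(\fX)$. There is an $\rt$-cover $\fY\to\fX$, with $\fY\in\SmlSm$, such that $b|_\fY$ comes from $F(Y)$. If $n$ is prime to $p$, the cover can be chosen log \'etale.
\end{prop}

\begin{proof}
We may assume $\fX\in\SmlSm$ and remove one boundary component at a time. So let $\fX=(X,D+Z)$ with $Z=\{z=0\}$. Then $\fX(z,n)=(X',D'+Z')$ lies in $\SmlSm$, where $Z'=\{y=0\}$. We claim that $F(\fX)$ maps into the subgroup $F(X',D')$. The last assertion then follows by restricting to $u=1$.

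The quotient $R=F_{(X,D+Z)}/F_{(X,D)}$ of Nisnevich sheaves on $X$ is supported on $Z$. We must show that it maps to zero in the corresponding quotient on $X'$. By \S\ref{prelim}\eqref{nbhd}, we may replace $\fX$ by $\fZ\times\bcube_t$, where $\fZ=(Z,D|_Z)$ and $z=1/t$, and consider global sections. The root cover is then induced by
\[g:T=\G_m\times\P^1_v\to\P^1_t,\qquad t=u^{-1}v^n.\]
Since $F(\fZ\times\P^1)\to F(\fZ\times\bcube)=F(\fZ)$ is surjective, the boundary map embeds $\Gamma(R)$ in $H^1(\fZ\times\P^1,F)$. The same holds with $\fZ\times\G_m$ in place of $\fZ$. A class $\beta$ in the image dies on $\fZ\times\bcube$, so it vanishes along $t=0$. It suffices to show $g^*\beta=0$.

Here we may use $H^1_\dNis(-,F)$, which contains the strict Nisnevich $H^1$ and is a $\bcube$-invariant presheaf with log transfers. So the two ends of a family of finite correspondences parametrized by $\P^1$ act in the same way on $\beta$. In particular $\beta$ also vanishes along $t=\infty$.

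On $T\times\P^1_t$ consider the divisors $\Gamma_g+(n-1)[t=0]$ and $n[t=v]$. They have equations $f_0,f_1$ of bidegree $(n,n)$. Let $(t_0:t_1)$ be homogeneous coordinates for $t$. The forms $t_0^{n+1}f_0$ and $t_1^{n+1}f_1$ have no monomial in $t_0,t_1$ in common. Hence they span a pencil of finite correspondences from $T$ to $\P^1$. It follows that $g^*\beta=n\,v^*\beta=0$.
\end{proof}

\section{Invariance of logarithmic cohomology under root covers}\label{descent}

In this section $E$ is a presheaf on $\lSm$ with values in the derived $\infty$-category of abelian groups. We assume that $E$ is $\bcube$-invariant and satisfies dividing Nisnevich descent.

\begin{thm}\label{rootdescent}
$E$ satisfies \v Cech descent for every root cover.
\end{thm}

We extend $E$ to stacks on $\lSm$ by limits. It remains $\bcube$-invariant, and for a $\G_m$-action on $\fY$ we have $E([\fY/\G_m])=\mathrm{Tot}\,E(\fY\times\G_m^\bullet)$. Call a map an \emph{equivalence} if $E$ inverts it, for every $E$ as above. Equivalences are stable under products with $\fZ\in\lSm$, because $E(\fZ\times-)$ satisfies the same hypotheses.

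\begin{lemma}\label{weighted}
Let $\G_m$ act on $\Al_x\times\Al_y$ with weights $(a,-b)$, where $a,b>0$. Then
\[[\Al_x\times\G_m/\G_m]\to[\Al_x\times\Al_y/\G_m]\]
is an equivalence.
\end{lemma}

\begin{proof}
Put $w=1/y$, which has weight $b$. Then $\bcube_w=\Al_y\cup\A^1_w$, and the projection $[\Al_x\times\bcube_w/\G_m]\to[\Al_x/\G_m]$ is an equivalence. By Mayer--Vietoris it suffices to show that the projection
\[\mathcal Y=[\Al_x\times\A^1_w/\G_m]\to[\Al_x/\G_m]\]
is an equivalence. Write $\bcube_s=\A^1_s\cup\Al_r$ with $r=1/s$. Consider the equivariant maps
\[(s,x,w)\mapsto(x,sw),\qquad(r,x,w)\mapsto(r^ax,r^{b-1}w).\]
On the overlap they differ by the action of $r\in\G_m$, so they glue to a map $\bcube\times\mathcal Y\to\mathcal Y$. This is a homotopy between the identity and the projection to the zero section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rootdescent}]
Let $\fX_{m,n}\subset\fX$ be the subsheaf on which the class of $m$ in $\ol\sM$ is divisible by $n$. Then $\fX(m,n)\to\fX_{m,n}$ is a $\G_m$-torsor. So we have to show that $\fX_{m,n}\to\fX$ is an equivalence.

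\step1 Let $\fX=\Al_z$ and $m=z$. Let $\G_m$ act on $\Al_x\times\Al_y$ with weights $(1,-n)$, and put $z=x^ny$. The stack $[\Al_x\times\Al_y/\G_m]$ over $\fX$ has the open substacks
\[[\Al_x\times\G_m/\G_m]=\fX_{z,n},\qquad[\G_m\times\Al_y/\G_m]=\fX.\]
Both inclusions are equivalences by Lemma \ref{weighted}; for the second one, invert the action and exchange $x$ and $y$. Hence $\fX_{z,n}\to\fX$ is an equivalence.

\step2 Let $\fX\in\SmlSm$, and let $m=z$ define a smooth boundary component $Z$. The cone of $E(\fU)\to E(\fU_{z,n})$, for $\fU$ strict \'etale over $\fX$, is a Nisnevich sheaf on $X$ which vanishes off $Z$. By excision and \S\ref{prelim}\eqref{nbhd}, we may replace $\fX$ by $\fZ\times\Al_z$. Then the cone is zero by Step 1.

\step3 For $\fY\in\lSm$, let $\sqrt[n]{\fY}\subset\fY$ be the subsheaf on which all of $\ol\sM_\fY$ becomes divisible by $n$. Its formation commutes with strict base change and with dividing covers. We claim that $\sqrt[n]{\fY}\to\fY$ is an equivalence. We may assume $\fY\in\SmlSm$, with boundary equations $z_1,\dots,z_r$. Then $\sqrt[n]{\fY}=\bigcap_i\fY_{z_i,n}$. The intersection of the first $i$ terms is the quotient by $\G_m^i$ of an object of $\SmlSm$, on which $z_{i+1}$ is invariant and defines a smooth boundary component. So the claim follows by applying Step 2 to each term of the bar construction.

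In general put $\fX'=\fX_{m,n}$ and $\sqrt[n]{\fX'}=[\sqrt[n]{\fX(m,n)}/\G_m]$. We have inclusions
\[\sqrt[n]{\fX'}\subset\sqrt[n]{\fX}\subset\fX'\subset\fX.\]
By the claim, both composites of two consecutive inclusions are equivalences. Hence all three inclusions are equivalences.
\end{proof}

\begin{cor}\label{detrt}
Let $G$ be a dividing \'etale sheaf which is strictly $\bcube$-invariant for the dividing \'etale topology. Then $G$ is an $\rt$-sheaf, and
\[R\Gamma_\dvet(-,G)=R\Gamma_\lget(-,G)=R\Gamma_\rt(-,G).\]
\end{cor}

\begin{proof}
By Theorem \ref{rootdescent}, $R\Gamma_\dvet(-,G)$ satisfies descent for a class of covers which generates the root topology and is stable under base change. So it is an $\rt$-sheaf of complexes \cite[Cor.~C.2]{hoyois}. It is bounded below, its $H^0$ is $G$, and its higher cohomology presheaves vanish $\dvet$-locally. The assertion follows.
\end{proof}

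\section{Symbols on relative curves}\label{symbols}

Fix $F\in\CI$ and a henselian local scheme $S$, essentially smooth over $k$. In this section, sheaves are Nisnevich sheaves on the category of smooth $S$-schemes $T$.

\begin{defn}\label{good}
A \emph{good curve} over $S$ is an open immersion $j:V\to\Vb$ of $S$-schemes, with $V$ regular and $\Vb$ normal, of the following form. There is a finite morphism $g:\Vb\to\P^1_S$, surjective on each component, such that $D=\Vb-V$ is the inverse image of a nonempty relative effective Cartier divisor $D_0\subset\P^1_S$. A \emph{morphism} $e:V'\to V$ of good curves is an \'etale $S$-morphism which extends to a finite morphism $\pi:\Vb{}'\to\Vb$.
\end{defn}

Over a field, every regular affine curve is good in its regular completion.

Let $J(V)$ be the sheaf associated to $T\mapsto H^1_\et(\Vb_T,j_!\G_m)$. Locally on $T$, a section is a line bundle on $\Vb_T$ trivialized on the henselization along $D_T$. Let $\Ztr(V/S)(T)$ be the group of divisors on $V_T$ which are finite over $T$. There is a class map $\cl:\Ztr(V/S)\to J(V)$. By transfer, a section $a\in F(V)$ gives a map $a:\Ztr(V/S)\to F$.

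For a morphism $e$ of good curves, the counit $\pi_*j'_!\G_m=j_!e_!\G_m\to j_!\G_m$ gives a map $e_*:J(V')\to J(V)$. It is given by the norm, and is compatible with the pushforward of divisors.

\begin{thm}\label{symbol}
For $a\in F(V)$ there is a unique homomorphism $\psi_a:J(V)\to F$ with $\psi_a\circ\cl=a$. It is additive in $a$, and $\psi_a\circ e_*=\psi_{e^*a}$.
\end{thm}

We need some notation for the proof. Let $\sA_0\subset\sA$ be the sheaves of germs of functions along $D_T\subset\Vb_T$, for the Zariski and the Nisnevich topology respectively. For $T$ henselian local, $\sA_0(T)$ is the semilocal ring at the closed points of $D_T$, and $\sA(T)$ is its henselization. Put $\sU_0=\sA_0^\times$, $\sU=\sA^\times$ and $Q=\sU/\sU_0$.

Line bundles are trivial on a semilocal scheme, and a divisor of $\Vb_T$ disjoint from $D_T$ is finite over $T$. Therefore
\begin{equation}\label{presentation}
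J(V)=\big(\Ztr(V/S)\oplus\sU\big)/\sU_0,
\end{equation}
where $f\in\sU_0$ is identified with $\dv f$. So giving $\psi_a$ amounts to extending to $\sU$ the homomorphism
\[\rho:\sU_0\to F,\qquad f\mapsto a(\dv f).\]

Let $A$ be a section of $\sA$ over $T$, possibly twisted by a line bundle on $T$. We call $A$ \emph{nondegenerate} if its zero scheme is quasi-finite over $T$ at the points of $D_T$. The pullback $h\in\sA_0(S)$ of a local equation of $D_0$ is nondegenerate.

\begin{lemma}\label{weierstrass}
Let $T$ be henselian local and let $A\in\sA(T)$ be nondegenerate. Then $A=fA_0$ with $f\in\sU(T)$ and $A_0\in\sA_0(T)$. The class of $f$ in $Q(T)$ depends only on $A$.
\end{lemma}

\begin{proof}
We omit $T$ from the notation. The ring $\sA$ is a product of normal domains, so $A$ is a nonzerodivisor. The ring $\sA/A$ is finite over $\sO(T)$. By Nakayama's lemma, $\sA_0\to\sA/A$ is surjective. Let $I$ be the kernel. As $\sA_0/I$ is already henselian, we have $\sA/I\sA=\sA_0/I$, that is, $I\sA=A\sA$. By faithful flatness $I$ is invertible, hence principal. We take for $A_0$ a generator of $I$, which is unique up to $\sU_0$.
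\end{proof}

Thus, over any $T$, a nondegenerate $A$ has a class $[A]\in Q(T)$. This class is multiplicative and compatible with pullback. It vanishes if $A$ lies in $\sA_0$.

\begin{proof}[Proof of Theorem \ref{symbol}]
The last two assertions follow from uniqueness. All constructions below are local on $T$.

\step1 Call $(A,A')$ a \emph{pencil} if $\lambda A+\mu A'$ is nondegenerate on $T\times\P^1_{(\lambda:\mu)}$. Let $A$ be nondegenerate. The fibers of its zero scheme at the points of $D_T$ have bounded length. So there is $M$ such that, along every branch of a fiber of $\Vb_T\to T$ at a point of $D_T$, the order of $A$ is at most $M$ times that of $h$. Hence $(h^N,A)$ is a pencil for $N\gg0$.

If $(A,A')$ is a pencil, the same argument over $T\times\P^1$ shows that
\begin{equation}\label{square}
\lambda'(\lambda A+\mu A')+\mu'h^N(\lambda+\mu h)
\end{equation}
is nondegenerate on $T\times\P^1\times\P^1$ for $N\gg0$.

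We put a log structure on each $\P^1$ at the point $(1:1)$, which makes it a copy of $\bcube$. Let $\phi:Q\to F$ be a homomorphism. By $\bcube$-invariance, $\phi$ takes the same value at the two ends of a pencil. So $\phi[A]=\phi[h^N]=0$. This proves uniqueness.

\step2 Push out $0\to\sU_0\to\sU\to Q\to0$ along $\rho$ to get an extension $0\to F\to\mathcal E\to Q\to0$. For $A$ nondegenerate, let $P(A)$ be the $F$-torsor of lifts of $[A]$. We have $P(AA')=P(A)+P(A')$. If $A$ lies in $\sA_0$, then $P(A)$ has a zero section.

Since $F$ is strictly $\bcube$-invariant, pullback is an equivalence from $F$-torsors on $T$ to $F$-torsors on $T\times\bcube^r$. So a pencil defines a transport isomorphism
\[\theta(A,A'):P(A)\to P(A'),\qquad\theta(A',A)=\theta(A,A')^{-1}.\]
It preserves the zero sections if $A$ and $A'$ lie in $\sA_0$. Put $\tau_N(A)=\theta(h^N,A)(0)$ for $N\gg0$. The four transports along the edges of \eqref{square} commute, so
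\begin{equation}\label{parallel}
\theta(A,A')\,\tau_N(A)=\tau_{N+1}(A')\qquad(N\gg0).
\end{equation}
Taking $A'=h^M$ with $M\gg0$, we get $\tau_N(A)=\tau_M(A)$ for $N\gg M$. Hence $\tau(A)=\tau_N(A)$ does not depend on $N\gg0$. It is compatible with pullback and vanishes on $\sA_0$. By \eqref{parallel}, it is preserved by transport along every pencil.

Multiplying a pencil by a fixed nondegenerate section adds a constant torsor. So the pencil $(h^Nh^M,Ah^M)$ gives $\tau(Ah^M)=\tau(A)$. The pencil $(Ah^M,AA')$ then gives $\tau(AA')=\tau(A)+\tau(A')$. Thus $\tau$ restricts to a homomorphism $\sU\to\mathcal E$ over $Q$ which vanishes on $\sU_0$. Subtracting it from the canonical map $\sU\to\mathcal E$, we get a homomorphism $\sU\to F$ which extends $\rho$.
\end{proof}

\section{\'Etale cohomology of the projective line}\label{line}

In this section $p>1$, and $F\in\CI$ satisfies $pF=0$. Cohomology is \'etale cohomology.

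\begin{thm}\label{P1}\leavevmode
\begin{enumerate}
\item For $X\in\Sm$ and $U\subset X$ dense open, $F_\et(X)\to F_\et(U)$ is injective.
\item For $X\in\Sm$ we have $F_\et(X\times\P^1)=F_\et(X)$.
\item Let $S$ be strictly local and essentially smooth. Every class in $H^1(\P^1_S,F_\et)$ is the image of $[\sO(1)]$ under a homomorphism $\phi:\G_m\to F_\et$ of sheaves on smooth $S$-schemes.
\end{enumerate}
\end{thm}

The first lemma contracts unwanted components of a closed fiber, as in \cite[\S6.7]{blr}.

\begin{lemma}\label{compactify}
Let $S$ be as in (3), and let $W\to S$ be a smooth affine curve with $W_s\neq\emptyset$. Choose one section through each component of $W_s$. Then there is a good curve $V$ which is open in $W$ and contains these sections.
\end{lemma}

\begin{proof}
After shrinking $W$ around $W_s$, there is a quasi-finite map $W\to\P^1_S$, and every component of $W$ meets $W_s$. Let $\ol W$ be the normalization of $\P^1_S$ in $W$. Let $H$ be the sum of the sections, a Cartier divisor on $\ol W$.

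Since $H$ is affine, the maps $H^1(\ol W,\sO((n-1)H))\to H^1(\ol W,\sO(nH))$ are surjective. These are finite $\sO(S)$-modules, so the maps are bijective for $n\gg0$. Hence $\sO(nH)$ has a section which vanishes nowhere on $H$. We obtain $g:\ol W\to\P^1_S$ with $g^{-1}(\infty)=H$ as sets. Let $\ol W\to\Vb\to\P^1_S$ be its Stein factorization.

The map $g$ is nonconstant on each component of $W_s$. By Zariski's main theorem, an open neighborhood $W'\subset W$ of $W_s$ embeds as an open subscheme of $\Vb$. The components of $\ol W_s$ which miss $W_s$ also miss $H$, so they are contracted. Thus $\Vb-W'$ has finite closed fiber, and so it is finite over $S$. Its image in $\P^1_S$ avoids $\infty$, and therefore lies in the zero locus $D_0$ of a nonconstant monic polynomial. Remove the inverse image of $D_0$ from $\Vb$ to get $V$.
\end{proof}

For a good curve $V$, let $K(V)$ be the \'etale sheaf associated to
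\[T\mapsto H^1(\Vb_T,j_!(\G_m/p)).\]
Here $\G_m/p$ is the cokernel of the $p$-th power map on the small \'etale site of $V_T$. This map is injective, as $V_T$ is reduced. For $T$ strictly local, $D_T$ is a sum of strictly local schemes. So $H^2(\Vb_T,j_!\G_m)=H^2(\Vb_T,\G_m)$, which is torsion free by \S\ref{prelim}\eqref{brauer}. Hence $K(V)$ is the \'etale sheafification of $J(V)/p$. By Theorem \ref{symbol}, a section $a\in F(V)$ induces
\[\psi_a:K(V)\to F_\et,\qquad\psi_a\circ e_*=\psi_{e^*a}.\]
If $V$ is smooth over $S$, the diagonal has a class $\cl(\Delta)\in K(V)(V)$, and $\psi_a(\cl\Delta)=a$.

\begin{proof}[Proof of Theorem \ref{P1}]
(1) It suffices to treat a section $b\in F(X)$ which vanishes in $F_\et(U)$, and to show that it vanishes on the strict localization $S$ at any closed point $x$. After shrinking $U$, the section $b$ dies on a finite \'etale cover $U'\to U$. We may assume $d=\dim X\geq1$. After a finite extension of $k$ and shrinking $X$, the point $x$ is rational, $X$ is affine, and there is a smooth map $X\to\A^{d-1}$ whose fiber through $x$ is connected and meets $U$.

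Apply Lemma \ref{compactify} to $W=X\times_{\A^{d-1}}S$ and its diagonal section $\sigma$. We get a good curve $V$ containing $\sigma$. The complement of $V\times_XU$ in $\Vb$ is finite over $S$. By enlarging $D_0$ we find a good curve $V_1\subset V\times_XU$. Then $V'=V_1\times_UU'$ is good in the normalization of $\Vb$ in $V'$.

Let $e:V'\to V$ be the natural morphism. By \S\ref{prelim}\eqref{cdp}, the map $e_*:K(V')(S)\to K(V)(S)$ is surjective. Write $\cl(\sigma)=e_*\xi$. Then
\[b|_S=\psi_b(\cl\sigma)=\psi_{e^*b}(\xi)=0.\]

(2) By (1), we may replace $X$ by the spectrum $S$ of a separable closure of its function field. Let $b\in F_\et(\P^1_S)$. Choose an affine \'etale cover $e_0:V_0\to\P^1_S$ on which $b$ comes from some $a\in F(V_0)$. Choose an affine \'etale cover $V_1\to V_0\times_{\P^1_S}V_0$ on which the two pullbacks of $a$ agree, and let $e_1:V_1\to\P^1_S$ be the structure map. For $T$ smooth over $S$, the sequence
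\[e_{1!}(\G_m/p)\to e_{0!}(\G_m/p)\to\G_m/p\to0\]
is exact on $\P^1_T$. For $T$ strictly local we have $H^1(\P^1_T,\G_m/p)=\Z/p$, by the degree. By \S\ref{prelim}\eqref{cdp} we get an exact sequence of \'etale sheaves
\[K(V_1)\to K(V_0)\xrightarrow{\deg}\Z/p\to0.\]
The map $\psi_a$ kills the image of $K(V_1)$, so it factors through $\Z/p$. As $\cl(\Delta)$ has degree $1$, the section $\psi_a(\cl\Delta)=b|_{V_0}$ comes from $F_\et(S)$. Hence so does $b$.

(3) The restriction of $F_\et$ to $\P^1_S$ is the filtered union of the images of the maps $e_!\Z/p\to F_\et$ given by sections $a\in F(W)$, where $e:W\to\P^1_S$ is \'etale and $W$ is affine. By \S\ref{prelim}\eqref{cdp}, a given class comes from $H^1(\P^1_S,e_!\Z/p)$ for one such pair. By the same reference and Lemma \ref{compactify}, we may replace $W$ by a good curve $V$. The map defined by $a$ factors as
\[e_!\Z/p\xrightarrow{\cl\Delta}K(V)\xrightarrow{\psi_a}F_\et.\]
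So it suffices to prove (3) with $K(V)$ in place of $F_\et$.

Consider $\sN=j_!(\G_m/p)$ on $\Vb\times\P^1$, and the projections $q$ to $\P^1_S$ and $r$ to $\Vb$. We have $R^1q_*\sN=K(V)$. By \S\ref{prelim}\eqref{cdp}, the Leray spectral sequence for $q$ gives a surjection
\begin{equation}\label{leray}
H^2(\Vb\times\P^1,\sN)\to H^1(\P^1_S,K(V)).
\end{equation}
Let $c\in H^1(\P^1,\G_m/p)$ be the class of $\sO(1)$. Pullback and cup product with $c$ give an isomorphism
\[j_!(\G_m/p)\oplus j_!\Z/p[-1]\simeq Rr_*\sN.\]
Indeed, over $D$ both sides vanish, by proper base change for the torsion sheaf $\sN$. Over $V$ one computes the stalks from the Picard group of $\P^1$, using \S\ref{prelim}\eqref{cdp} and \eqref{brauer}.

Since $H^2(\Vb,j_!(\G_m/p))=0$, every class on the left of \eqref{leray} is of the form $\chi\cup c$ with $\chi\in H^1(\Vb,j_!\Z/p)$. Up to sign, its image is the image of $[\sO(1)]$ under the homomorphism $\G_m\to K(V)$, $u\mapsto\chi\cup u$.
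\end{proof}

\section{Strict invariance in the root topology}\label{invariance}

\begin{thm}\label{strict}
Let $F\in\CI$.
\begin{enumerate}
\item $a_\rt F$ is strictly $\bcube$-invariant for the root topology.
\item $a_\rt F\in\CI_\et$, and $F$ is an $\rt$-sheaf if and only if $F\in\CI_\et$.
\item The map $R\Gamma_\lget(-,a_\lget F)\to R\Gamma_\rt(-,a_\rt F)$ is an isomorphism if $p$ is invertible on $F$, or if $F$ is torsion and lies in $\CI_\et$.
\end{enumerate}
\end{thm}

The essential case is the following.

\begin{prop}\label{ptorsion}
Let $p>1$ and let $F\in\CI$ satisfy $pF=0$. Then $G=a_\rt F$ is strictly $\bcube$-invariant for the dividing \'etale topology.
\end{prop}

\begin{proof}
Recall from \eqref{onSm} that $G|_\Sm=F_\et$.

\step1 \emph{For $\fX\in\lSm$, the map $G(\fX)\to F_\et(\fX^\circ)$ is injective.}

By Proposition \ref{nopoles}, a section comes from $F(Y)$ on some $\rt$-cover $\fY\in\SmlSm$. If it vanishes on $\fY^\circ$, it vanishes in $F_\et(Y)$ by Theorem \ref{P1}(1). This proves the claim. It follows that a section of $F_\et(\fX^\circ)$ extends to $\fX$ as soon as it extends on an $\rt$-cover.

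\step2 \emph{For $\fX\in\lSm$, we have $G(\fX\times\bcube)=G(\fX)$.}

By Step 1 we may assume $\fX=X\in\Sm$. Let $b\in G(X\times\bcube)$. By Proposition \ref{nopoles}, there is an $\rt$-cover $\fY\in\SmlSm$ of $X\times\bcube$ on which $b$ comes from $F(Y)$. Let $n$ be a sufficiently divisible multiple of $p$, and let $g$ be the endomorphism $t\mapsto t^n+t$ of $X\times\bcube$.

The stalks of $\ol\sM$ on $X\times\bcube$ have rank $\leq1$, and $g$ multiplies them by $n$. By Lemma \ref{lifting}(2), $g$ lifts to $\fY$ strict \'etale locally. So $g^*b$ comes \'etale locally from sections of $F_\et$ on $X\times\P^1$. These glue by Theorem \ref{P1}(1). By Theorem \ref{P1}(2), $g^*b$ is the pullback of $b|_{t=0}$. Since $g$ is \'etale and surjective on $X\times\A^1$, Step 1 shows that $b$ is the pullback of $b|_{t=0}$.

\step3 \emph{Let $\fS$ be a strict localization of an object of $\SmlSm$. Then $H^i_\set(\fS\times\bcube,G)=0$ for $i>0$.}

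For $i\geq2$ this is \S\ref{prelim}\eqref{cdp}. Let $\alpha\in H^1_\set(\fS\times\bcube,G)$. As in the proof of Theorem \ref{P1}(3), $\alpha$ comes from $H^1(\P^1_S,e_!\Z/p)$ for some \'etale $e:W\to\A^1_S$, by means of a section $a\in G(W\times_S\fS)$. We spread out these data. Thus we assume from now on that $\fS\in\SmlSm$ has a chart, and that $\alpha$ is trivial along $t=0$. We show that $\alpha=0$.

By Proposition \ref{nopoles}, there is an $\rt$-cover of $W\times_S\fS$ on which $a$ comes from the underlying smooth scheme. A chart of $\fS$ is also a chart of $W\times_S\fS$. By Lemma \ref{lifting} there is therefore an $\rt$-cover $\fS'\to\fS$, with $\fS'\in\SmlSm$, such that $W\times_S\fS'$ lifts to the former cover strict \'etale locally. Gluing as in Step 2, we see that $a$ comes from $F_\et(W\times_SS')$. Hence the pullback of $\alpha$ to $\fS'\times\bcube$ comes from $H^1_\et(\P^1_{S'},F_\et)$.

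By Theorem \ref{P1}(3), \'etale locally on $S'$ this class is given by the cocycle $\phi(t)\in F_\et(S'\times\G_m)$ for the standard covering of $\P^1$, where $\phi$ is a homomorphism. On the root cover $1/t=uy^p$ of $S'\times\Al_{1/t}$ we have
\[\phi(t)=-\phi(u)-p\,\phi(y)=-\phi(u),\]
and this has no pole along $y=0$. By Step 1, $\phi(t)$ lies in $G(S'\times\Al_{1/t})$. So the cocycle is a coboundary on $S'\times\bcube$.

We have shown that the torsor $\alpha$ is trivial on $\fS''\times\bcube$ for some $\rt$-cover $\fS''\to\fS$. By Step 2, a trivialization along $t=0$ extends uniquely to $\fS''\times\bcube$, and likewise over $\fS''\times_\fS\fS''$. So the extension descends to a trivialization of $\alpha$ as an $\rt$-torsor. As $G$ is an $\rt$-sheaf, $H^1_\set$ injects into $H^1_\rt$. Hence $\alpha=0$.

\step4 \emph{Let $\fY\to\fX$ be the blowup of $\fX\in\SmlSm$ along the intersection $\{z_1=z_2=0\}$ of two boundary components. Then $R\Gamma_\set(\fX,G)=R\Gamma_\set(\fY,G)$.}

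Since $G$ is a dividing sheaf, it suffices to show that the higher direct images vanish. So replace $\fX$ by its strict localization $\fS$ at a point of the center. The function $t=z_1/z_2$ defines $\iota:\fY\to\fS\times\bcube$. On underlying schemes this is a closed immersion which contains the closed fiber $\P^1_s$.

Let $x$ be a geometric point of $\P^1_s$ with $t\neq0,\infty$. Complete the boundary equations to \'etale coordinates $z_1,\dots,z_d$. Near $x$, the map $(z_2,\dots,z_d,t):\P^1_S\to\A^d$ restricts to an \'etale map on $Y$. So it defines a retraction of $\iota$ on the strict localizations at $x$. This retraction is a morphism of log schemes, because the log structure of $\fY$ at $x$ is generated by the boundary equations other than $z_1$.

Hence $G_{\fS\times\bcube}\to\iota_*G_\fY$ is surjective at $x$. By \S\ref{prelim}\eqref{cdp}, the group $H^1_\set(\fY,G)$ is a quotient of $H^1_\set(\fS\times\bcube,G)$, which is zero by Step 3. The higher groups vanish by the same reference.

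\medbreak
By Step 4, \S\ref{prelim}\eqref{subdiv} and \eqref{colimdiv}, the strict and the dividing \'etale cohomology of $G$ agree on $\SmlSm$. By Steps 2 and 3 they are $\bcube$-invariant there. The same then holds on $\lSm$ for dividing \'etale cohomology, by taking dividing covers.
\end{proof}

The next proposition is a form of logarithmic rigidity; compare \cite{chen}. We include the short proof that our setting provides.

\begin{prop}\label{ltorsion}
Let $\ell\neq p$ be a prime and let $F\in\CI$ satisfy $\ell F=0$. Then $F_\et$ is locally constant, and
\[R\Gamma_\lget(\fX,a_\lget F)=R\Gamma_\rt(\fX,a_\rt F)=R\Gamma_\et(\fX^\circ,F_\et).\]
In particular these complexes are $\bcube$-invariant.
\end{prop}

\begin{proof}
Apply Theorem \ref{symbol} to $V=\A^1_S$, with coordinate $x$. Let $a\in F(V)$, let $T$ be henselian local over $S$, and let $t\in\sO(T)$. Then $a(t)-a(0)$ is the value of $\psi_a$ on $1-t/x\in\sU(T)$. This unit equals $1$ at infinity, so it is an $\ell$-th power. Thus $a(t)=a(0)$, and $F|_\Sm$ is $\A^1$-invariant. By Suslin's rigidity theorem \cite[Th.~7.20]{mvw}, $F_\et$ is locally constant, and pulled back from $k$.

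The presheaf $E(\fX)=R\Gamma_\et(\fX^\circ,F_\et)$ is $\bcube$-invariant and satisfies $\rt$-descent. By Proposition \ref{nopoles}, the map $F\to H^0E$ is an isomorphism log \'etale locally. For $\fX\in\SmlSm$ and $j:\fX^\circ\to X$, we have
\[R^ij_*F_\et=F_\et(-i)\otimes\textstyle\bigwedge^i\ol\sM{}^\gp.\]
For $i>0$ these classes are killed by extracting $\ell$-th roots of the boundary equations. So $H^iE$ vanishes log \'etale locally for $i>0$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
The class of $F\in\CI$ satisfying (1) is closed under filtered colimits, and satisfies two out of three in short exact sequences. The sheaves $F[n]$ and $F\otimes\Q$ lie in $\CI$, and $F\to F\otimes\Q$ has torsion kernel and cokernel. So we may assume that $F$ is a sheaf of $\Q$-vector spaces or is killed by a prime. In the first case, use \S\ref{prelim}\eqref{transfers} and Corollary \ref{detrt}. In the second, use Proposition \ref{ltorsion}, or Proposition \ref{ptorsion} and Corollary \ref{detrt}. This proves (1). The same reduction proves (3) when $p$ is invertible on $F$.

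By (1), $R\epsilon_*a_\rt F$ lies in $\lDM$. So its zeroth cohomology sheaf $a_\rt F$ lies in $\CI$, and it lies in $\CI_\et$ by \eqref{onSm}. If $F\in\CI_\et$, then $F\to a_\rt F$ is an isomorphism on $\Sm$, hence an isomorphism by \S\ref{prelim}\eqref{heart}. This proves (2).

Finally let $F\in\CI_\et$ be torsion. Assertion (3) says that the higher direct images of $F$, from the root topology to the log \'etale topology, vanish. This property is stable under filtered colimits and under extensions of $\rt$-sheaves. By (2) we may therefore assume that $F$ is killed by a prime. Then it holds by Proposition \ref{ltorsion}, or by Proposition \ref{ptorsion} and Corollary \ref{detrt}.
\end{proof}

\section{Relation with log \'etale motives}\label{relation}

For $E\in\lDM$, let $\sH^i(E)\in\CI$ be its cohomology sheaves, and put $\sH^i_\et(E)=\sH^i(E)_\et$.

\begin{thm}\label{motives}\leavevmode
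\begin{enumerate}
\item If $E\in\lDM$ is bounded below, then $LE=R\epsilon_*\epsilon^*E$.
\item The conditions $\sH^i_\et=0$ for $i>0$, and $\sH^i_\et=0$ for $i<0$, define a nondegenerate $t$-structure on $\lDM_\lget$. Its heart is equivalent to $\CI_\et$, by $G\mapsto R\epsilon_*G$.
\item For every $E\in\lDM$ we have $\sH^i_\et(E)\simeq\sH^i_\et(LE)$. Hence $L$ is $t$-exact, and
\[H^i_\et(X,E)\simeq\Hom_{\lDM_\lget}(M(X),LE[i])\quad\text{for }X\in\Sm.\]
\end{enumerate}
\end{thm}

\begin{proof}
For $E$ bounded below put $E^\rt=R\epsilon_*\epsilon^*E$. By Theorem \ref{strict}(1) and the hypercohomology spectral sequence, $E^\rt$ lies in $\lDM_\lget$. By \eqref{onSm}, we have $R\Gamma(X,E^\rt)=R\Gamma_\et(X,E)$ for $X\in\Sm$. Note also that $R\Gamma(X,T)=R\Gamma_\et(X,T)$ for every $T\in\lDM_\lget$ and $X\in\Sm$.

(1) Let $B$ be the cone of $E\to E^\rt$. We must show that $R\Hom(B,T)=0$ for all $T\in\lDM_\lget$. By Theorem \ref{strict}(3), we have $a_\lget B[1/p]=0$. This settles the case $p=1$. For $p>1$ it shows that $R\Hom(B,T)$ is derived $p$-complete, so we may replace $T$ by the cone of $p:T\to T$.

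Then the map $T\to\mathrm{holim}_n(\tau^{\geq-n}T)^\rt$ is an isomorphism. Indeed, by \S\ref{prelim}\eqref{heart} this can be checked on $X\in\Sm$. There it holds because $X_\et$ has $p$-cohomological dimension at most $\dim X+1$ \cite[X~5.1]{sga4}. Finally $R\Hom(B,(\tau^{\geq-n}T)^\rt)=0$, because $\epsilon^*B=0$.

(2) Let $T\in\lDM_\lget$ satisfy $\sH^i_\et(T)=0$ for $i\leq0$. Then $H^i(X,T)=0$ for $i\leq0$ and $X\in\Sm$. By purity, $\sH^i(T)=0$ for $i\leq0$, and so $T=T^\rt$ by (1).

Let $T'$ satisfy $\sH^i_\et(T')=0$ for $i>0$. For $i>0$ the sheaf $a_\rt\sH^i(T')$ lies in $\CI$ and vanishes on $\Sm$, so it is zero. Therefore
\[\Hom(T',T)=\Hom(\tau^{\geq1}T',T)=\Hom(\epsilon^*\tau^{\geq1}T',\epsilon^*T)=0.\]
For arbitrary $T'$, the map $T'\to(\tau^{\geq1}T')^\rt$ provides the truncation triangle. So we have a $t$-structure.

If all $\sH^i_\et(T)$ vanish, then $T$ vanishes on $\Sm$, and so $T=0$. If $T$ is in the heart, then $T=T^\rt=R\epsilon_*G$, where $G=a_\rt\sH^0(T)\in\CI_\et$. Conversely, $R\epsilon_*G$ is in the heart for $G\in\CI_\et$, and $R\epsilon_*$ is fully faithful.

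(3) We saw in (2) that the inclusion of $\lDM_\lget$ in $\lDM$ is left $t$-exact. So $L$ is right t-exact. Thus $\sH^i_\et(LE)=\sH^i_\et(L\tau^{\geq i}E)$. By (1) this equals $\sH^i_\et(E)$. The formula for $H^i_\et(X,E)$ follows by taking \'etale hypercohomology.
\end{proof}

The root topology cannot be replaced by the log \'etale topology in Theorem \ref{strict}(1).

\begin{prop}\label{counterexample}
Let $k$ be algebraically closed with $p>1$, and let $A$ be an ordinary elliptic curve over $k$. Then $H^2_\lget(\bcube,A^{\log})\neq0$, whereas $H^2_\lget(\Spec k,A^{\log})=0$.
\end{prop}

\begin{proof}
The log \'etale site of $\bcube$ is its Kummer \'etale site. Its objects $\fY$ are regular curves, so $A^{\log}(\fY)=A(Y)$. The higher direct images of $A^{\log}$ on $\P^1_\et$ are supported at $\infty$. Their stalks are cohomology groups of the tame inertia group, so they are torsion of order prime to $p$. Thus it suffices to find $p$-torsion in $H^2_\et(\P^1,A)$.

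We have $A[p]=\mu_p\times\Z/p$, so $H^1_{\mathrm{fppf}}(\P^1,A[p])=0$. Hence $H^1(\P^1,A)$ has no $p$-torsion. This group is torsion, since it injects into $H^1(k(t),A)$. So it is $p$-divisible. By the Kummer sequence, $H^2_{\mathrm{fppf}}(\P^1,A[p])$ injects into $H^2_\et(\P^1,A)$. It contains $H^2_{\mathrm{fppf}}(\P^1,\mu_p)=\Z/p$.
\end{proof}

In particular, the $t$-structure of Theorem \ref{motives} is in general not induced by the standard one on $D(\Shv_\lget)$. Indeed, the zeroth log \'etale cohomology sheaf of $LA^{\log}$ is $A^{\log}$, which does not lie in the subcategory $\lDM_\lget$ of $D(\Shv_\lget)$.

\section{\'Etale reciprocity sheaves}\label{rsc}

\begin{thm}\label{local}
Let $F\in\CI$, let $X\in\Sm$ and let $b\in F(X)$. Let $e:U\to X$ be an \'etale surjection in $\Sm$. If $e^*b$ has a modulus, then so does $b$.
\end{thm}

We first extract local symbols from Theorem \ref{symbol}. Let $\Cb$ be a regular proper curve over a function field $K$. Let $V\subset\Cb$ be a dense affine open and let $a\in F(V)$. For $c\notin V$, the group $(\sO^h_c)^\times$ is a factor of $\sU(K)$. So $\psi_a$ gives a homomorphism
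\[(a,-)_c:(\sO^h_c)^\times\to F(K).\]

\begin{lemma}\label{localsymbols}\leavevmode
\begin{enumerate}
\item $(a,-)_c$ does not change on shrinking $V$, and it vanishes if $a$ extends over $c$.
\item If $f\in K(\Cb)^\times$ is a unit at all $c\notin V$, then $a(\dv f)=\sum_{c\notin V}(a,f)_c$.
\item If $\pi:\Cb{}'\to\Cb$ is finite and generically \'etale, and $\pi(c')=c$, then $(\pi^*a,f)_{c'}=(a,\Nm f)_c$.
\item Let $a=\gamma^*b$, where $b$ has modulus $(\Xb,D)$ and $\gamma:\Cb\to\Xb$. If $\gamma(c)\in|D|$ and $f\equiv1\bmod\gamma^*D$, then $(a,f)_c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (3) follow from $\psi_a\circ e_*=\psi_{e^*a}$, and (2) follows from \eqref{presentation}.

For (4), choose an effective divisor with support $\Cb-V$ which agrees with $\gamma^*D$ over $|D|$, and let $I$ be its ideal. The map $\rho:\sU_0\to F$ kills the units congruent to $1$ modulo $I$. Indeed, by purity this can be checked at generic points, where it is \S\ref{prelim}\eqref{modulus}. So $\rho$ factors through $(\sA_0/I)^\times=(\sA/I\sA)^\times$. This gives an extension of $\rho$ to $\sU$ which kills $1+I\sA$. By uniqueness, it is the one given by $\psi_a$.
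\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume $X$ connected. Choose a normal compactification $\Xb$ and an effective Cartier divisor $D$ with support $\Xb-X$. Let $\pi:\ol U\to\Xb$ be the normalization of $\Xb$ in $U$, and let $\mathfrak a$ be the ideal of $\ol U-U$. Let $\ol U_1$ be the blowup of $\mathfrak a$, with exceptional divisor $D_1$. Then $e^*b$ has modulus $(\ol U_1,ND_1)$ for some $N\geq1$.

Since $e$ is \'etale and surjective, the coherent ideal $\Tr(\pi_*\mathfrak a^N)\subset\sO_{\Xb}$ is the unit ideal on $X$. So it contains $\sO(-mD)$ for some $m\geq1$. We show that $b$ has modulus $(\Xb,(2m+1)D)$.

Let $\gamma:\Cb\to\Xb$ be as in \S\ref{prelim}\eqref{modulus}, and let $f\equiv1\bmod(2m+1)\gamma^*D$. By Lemma \ref{localsymbols}(1) and (2), it suffices to show $(\gamma^*b,f)_c=0$ for each $c$ above $|D|$. Near $\gamma(c)$, choose an equation $d$ of $D$ and a section $\theta$ of $\pi_*\mathfrak a^N$ with $\Tr\theta=d^m$. The polynomial
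\[\Phi(\lambda)=\Nm(1+\lambda\theta)=1+d^m\lambda+c_2\lambda^2+\cdots\]
has coefficients in $\sO_{\Xb}$. Substitute $\lambda=d^m\mu$. By Hensel's lemma, there is $\lambda\in\sO^h_c$ with $\Phi(\lambda)=f$.

Let $K_c$ be the fraction field of $\sO_c^h$, and let $x\in X$ be the image of $\Spec K_c$. Over the strict localization at $x$, the scheme $\ol U$ splits into local pieces. Those whose closed point lies in $U$ are copies of the base. On the others $\theta$ lies in the maximal ideal, so they contribute the factor $1$ to the reduction of $\Phi$ at $x$. Hence
\[f=\prod_y\Nm_{k(y)/K_c}\big(1+\lambda\theta(y)\big),\]
where $y$ runs over the points of $U\times_X\Spec K_c$.

Let $\Cb{}'$ be the regular completion of the curve $\Cb\times_{\Xb}U$, and let $\gamma':\Cb{}'\to\ol U_1$ be the induced map. The points $y$ correspond to the points $c'\in\Cb{}'$ above $c$. At each of them we have $\gamma'(c')\in|D_1|$ and $1+\lambda\theta\equiv1\bmod N\gamma'^*D_1$. By Lemma \ref{localsymbols}(3) and (4),
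\[(\gamma^*b,f)_c=\sum_{c'}(\gamma'^*e^*b,1+\lambda\theta)_{c'}=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{saito}, $F^{\log}$ lies in $\CI$ and restricts to $F$ on $\Sm$. So (1) is a case of Theorem \ref{motives}(3).

(2) By Theorem \ref{motives}(1), the Nisnevich sheaf associated to $H^i_\et(-,F_\et)$ is the restriction of $\sH^i(LF^{\log})\in\CI$. \'Etale locally, its sections come from $F$ if $i=0$, and vanish if $i>0$. By Theorem \ref{local}, they all have a modulus.

A quotient of $F\in\RSC_\et$ in \'etale sheaves with transfers is the \'etale sheafification of a Nisnevich quotient. So it lies in $\RSC_\et$, by the case $i=0$ and \S\ref{prelim}\eqref{modulus}. As $\RSC_\et$ is also closed under subobjects and finite sums, it is abelian.

(3) For $F\in\RSC_\et$ we have $F^{\log}\in\CI_\et$. By Theorem \ref{strict}, it is an $\rt$-sheaf and is strictly $\bcube$-invariant for the root topology. Full faithfulness follows from Theorem \ref{saito}.

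Let $0\to F'\to F\to F''\to0$ be exact in $\RSC_\et$. By Theorem \ref{saito}, $F'^{\log}$ is the kernel of $F^{\log}\to F''^{\log}$. The cokernel $C$ of this map in $\Shv_\dNis$ lies in $\CI$, and $C_\et=0$. Thus $a_\rt C$ lies in $\CI$ and vanishes on $\Sm$, so it is zero. This proves exactness.

(4) This follows from Theorem \ref{strict} and Proposition \ref{counterexample}.
\end{proof}

\end{document}
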